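\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb,hyperref}

\newcommand{\F}{\mathscr{F}}
\newcommand{\tG}{\mathscr{G}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the twistorial structures of the bundles of isotropic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We find all the twistorial structures that lift the tautological
coisotropic spaces to the bundle of isotropic $r$-dimensional spaces of a conformal
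manifold of dimension $m\geq4$, where $1\leq r<\tfrac12m$. No connection is assumed.
If $m\geq2r+2$ they all come from (complex-valued) metrics of constant curvature. If
$m=2r+1$ there is exactly one further class, induced by no Weyl connection: the
quotients of conformally flat manifolds of dimension $m+1$ by conformal vector
fields. We determine the compact simply-connected examples, which include the Berger
spheres. We also classify the germs of complex manifolds along an isotropic
Grassmannian whose normal bundle is the dual of the tautological bundle.}
\end{quote}

\section*{Introduction}

In dimension three, the twistor theory of degenerate surfaces has two classical
descriptions. Hitchin \cite{Hit} showed that a complex surface containing a rational
curve with normal bundle $\mathcal O(2)$ corresponds to a complex Einstein--Weyl
space. Jones and Tod \cite{JonTod} obtained these spaces as quotients of self-dual
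four-manifolds by conformal vector fields.

For a conformal manifold $(M,c)$ of dimension $m\geq4$, the degenerate planes are
replaced by the spaces $p^\perp$, where $p$ belongs to the bundle $Q_{M,r}$ of
isotropic subspaces of $T^{\CC}M$ of dimension $r$, with $1\leq r<\frac12m$.
Pantilie \cite{Pan} lifted these spaces to $Q_{M,r}$ by a Weyl connection $D$. He
proved that the resulting almost $f$-structure is integrable exactly when $D$ is,
locally, the Levi-Civita connection of a constant curvature metric in $c$
\cite[Theorem 5.4]{Pan}. For $r=1$, the twistor spaces so obtained go back to Baird
and Wood \cite{BaiWoo}.

In twistor theory, however, a connection should be a conclusion rather than a
hypothesis. Cohomological conditions that produce connections, or generalized
connections, were given by Merkulov \cite{Mer} and Pantilie \cite{Pan-rev}. Here we
remove the connection from \cite[Theorem 5.4]{Pan} and determine \emph{all} the
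integrable lifts, for all $m\geq4$ and all $r$. It turns out that the Weyl
connections do not give all of them.

\smallskip
$\bullet$ In \S\ref{s:taut}--\S\ref{s:quot} we prove the main result, Theorem
\ref{thm:main}. An integrable lift either comes from a constant curvature metric,
whose conformal factor may be complex, or else $m=2r+1$ and it is, locally, the
quotient of a conformally flat Riemannian or Lorentzian manifold by a conformal vector
field. In the second case $c$ is not flat.

$\bullet$ In \S\ref{s:compact} we list the compact simply-connected examples (Theorem
\ref{thm:compact}). Every Berger sphere of dimension at least five occurs.

$\bullet$ In \S\ref{s:germs} we remove the conformal structure as well, and obtain
the analogue of Hitchin's correspondence (Theorem \ref{thm:germs}). There are exactly
two germs of twistor spaces if $m\geq2r+2$. If $m=2r+1$ the germs are parametrized by
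the orbits of $\CC^*\times{\rm SO}(m,\CC)$ in $\so(m,\CC)\oplus\CC^{m+1}$.
\smallskip

The idea of taking quotients is that of \cite{JonTod}. Taghavi-Chabert
\cite[\S2.4]{Tag} described the twistor space of the flat space $\CC^{2r+1}$ as the
quotient of a larger one by a flow. The quotients of conformally flat metrics have
also been studied for their own sake, by Grumiller and Jackiw \cite{GruJac} and, in
relation to Randers metrics, by Gibbons, Herdeiro, Warnick and Werner \cite{GHWW}.
The main point below is that integrability alone produces the additional dimension and
the vector field.

\section{Tautological almost twistorial structures}\label{s:taut}

Throughout, $m\geq4$ and $1\leq r<\frac12m$. Until \S\ref{s:germs}, $(M,c)$ is a
smooth connected manifold of dimension $m$ with a positive definite conformal
structure. We view $c$ as an inner product with values in $L^2$, where $L$ is the
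(oriented) line bundle of $M$. Tensors and connections are complex-valued unless
called real.

Thus, a \emph{Weyl connection} is a torsion-free connection $D$ on $T^{\CC}M$,
together with a connection on $L^{\CC}$, such that $Dc=0$. The other Weyl connections
are given by $D'=D+\theta$ on $L^{\CC}$ and
\begin{equation}\label{e:change}
D'_XY=D_XY+\theta(X)Y+\theta(Y)X-c(X,Y)\theta^\sharp,
\end{equation}
where $\theta$ is a $1$-form. We call $D$ \emph{closed} if its curvature $\Omega$ on
$L^{\CC}$ vanishes. Equivalently, $D$ is locally the Levi-Civita connection of a
\emph{complex representative} of $c$, that is, of a real representative multiplied by
a nowhere zero complex function.

Let $\pi:Q=Q_{M,r}\to M$ be the projection and $\V=\ker\dif\pi$. The typical fibre
is the connected complex manifold $Q_{m,r}$ of isotropic $r$-dimensional subspaces of
$V=\CC^m$. On both $Q$ and $Q_{m,r}$, we denote by $F\subseteq E$ the vector bundles
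whose fibres at $p$ are $p$ and $p^\perp$.

\begin{defn}
A complex distribution $\F\subseteq T^{\CC}Q$ is \emph{tautological} if
$\dif\pi(\F_p)=p^\perp$ for all $p\in Q$, and $\F\cap\V^{\CC}$ is the $(0,1)$-bundle
of some almost complex structure on the fibres of $\pi$. It is \emph{integrable} if
its sections are closed under the bracket.
\end{defn}

Such an $\F$ is the distribution $T^0Q\oplus T^{0,1}Q$ of an almost $f$-structure,
where $T^0Q=\F\cap\overline{\F}$ and $T^{0,1}Q=\F\cap(\dif\pi)^{-1}(F)$. Hence it is
an almost twistorial structure in the sense of \cite{Pan}. Every connection on the
fibre bundle $Q$, linear or not, gives an example.

We pull back Weyl connections to $\pi^*T^{\CC}M$ without changing the notation. When
$X\in T^{\CC}Q$ is the argument of a tensor on $M$, or on $E$, it stands for
$\dif\pi(X)$. For sections $Y$ of $E$ and $U$ of $F$, the expression
\[
\sigma_X(Y,U)=c(D_XY,U)=-c(Y,D_XU)
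\]
is tensorial, and $\sigma_X(U,U)=0$. By the usual description of the tangent spaces
of $Q_{m,r}$, the map $X\mapsto\sigma_X$ is zero on the standard bundle $\V^{0,1}$,
and maps $\V^{1,0}$ isomorphically onto
$\{\alpha\in E^*\otimes F^*:\alpha(U,U)=0\text{ for all }U\in F\}$. Consequently, if
$B$ is a section of $E^*\otimes E^*\otimes F^*$ with $B(X,U,U)=0$, then
\begin{equation}\label{e:FB}
\bigl\{X\in T^{\CC}Q:\ \dif\pi(X)\in E,\ \ \sigma_X=B(X,\cdot,\cdot)\bigr\}
\end{equation}
is a tautological distribution.

\begin{exm}[\cite{Pan}]
For $B=0$ we denote \eqref{e:FB} by $\F_D$. If $D$ is real, this is the distribution
of the almost $f$-structure $\mathcal F_{M,r}$ of \cite[\S5]{Pan}.
\end{exm}

\begin{exm}\label{exm:q}
Let $m=2r+1$. Choose one of the two families of maximal isotropic subspaces of
$V\oplus\CC$. Each $p\in Q_{m,r}$ lies in exactly one member of this family, and that
member is the graph of a linear form $\nu_p$ on $p^\perp$. So $\nu$ is a holomorphic
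section of $E^*$, with kernel $F$. The other family gives $-\nu$.

Whenever $m=2r+1$ we assume $M$ oriented, which is no restriction locally. We can
then make this choice in $(TM\oplus L)^{\CC}$, and obtain $\nu:E\to\pi^*L^{\CC}$ with
\begin{equation}\label{e:nu}
c(X,Y)=-\nu(X)\nu(Y)\qquad(X,Y\in E).
\end{equation}
For a Weyl connection $D$ and an $L^{\CC}$-valued $2$-form $q$ on $M$, we denote by
$\F_{D,q}$ the distribution \eqref{e:FB} given by
\[
B(X,Y,U)=\nu(X)q(Y,U)+\nu(Y)q(X,U).
\]
\end{exm}

We shall show that there are no other candidates for integrability. By the
Borel--Weil--Bott theorem \cite{Bot}, restriction gives isomorphisms
\begin{equation}\label{e:BW}
H^0(Q_{m,r},F^*)=V^*,\qquad H^0(Q_{m,r},S^2F^*)=S^2_0V^*,
\end{equation}
and these two bundles have no higher cohomology. Likewise,
$H^0(Q_{m,r},\Lambda^2F^*)=\Lambda^2V^*$ if $m=2r+1\geq5$.

\begin{lem}\label{lem:sections}
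Let $B$ be a holomorphic section of $S^2E^*\otimes F^*$ over $Q_{m,r}$ such that
$B(X,U,U)=0$ for $X\in E$, $U\in F$. Then
\[
B(X,Y,U)=\langle X,Y\rangle\theta(U)+\nu(X)q(Y,U)+\nu(Y)q(X,U)
\]
for unique $\theta\in V^*$ and $q\in\Lambda^2V^*$, where the terms in $q$ are absent
if $m\geq2r+2$.
\end{lem}

\begin{proof}
We use twice the fact that a trilinear form is zero if it is symmetric in its first
two arguments and skew in its last two.

Let $m\geq2r+2$ and let $P\subseteq V$ be isotropic of dimension $r+1$. The
hyperplanes $p$ of $P$ form a projective space in $Q_{m,r}$, and they satisfy
$P\subseteq p^\perp$. On this projective space $F^*$ is the universal quotient
bundle, whose space of sections is $P^*$. Hence there is a trilinear form $b$ on $P$
such that $B_p(X,Y,U)=b(X,Y,U)$ whenever $X,Y\in P$ and $U\in p\subset P$. It has the
two symmetries above, so $b=0$.

Now fix $p$. Every isotropic vector of $p^\perp$ lies in some such $P\supset p$.
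Therefore the quadratic form $B_p(\cdot,\cdot,U)$ vanishes on the zero set of
$\langle\cdot,\cdot\rangle|_{p^\perp}$. The latter form has rank $m-2r\geq2$, so it
has no repeated factor. Thus $B_p(X,Y,U)=\langle X,Y\rangle\theta_p(U)$ for a
holomorphic section $\theta$ of $F^*$, and \eqref{e:BW} applies.

Let $m=2r+1$. As $B$ vanishes on $F\times F\times F$, we have
$B(X,U',U)=\nu(X)q(U',U)$ for $U,U'\in F$. Here $q$ is a holomorphic section of
$\Lambda^2F^*$, that is, an element of $\Lambda^2V^*$. After subtracting the terms in
$q$, the form $B(X,Y,U)$ vanishes when $X$ or $Y$ is in $F$. As $E/F$ has rank one,
it equals $\langle X,Y\rangle\theta(U)$, and we conclude as before. The argument also
shows that $q$ and $\theta$ are unique.
\end{proof}

\begin{prop}[cf.\ \cite{Mer}, \cite{Pan-rev}]\label{prop:normal}
Let $\F$ be an integrable tautological distribution. If $m\geq2r+2$ then $\F=\F_D$
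for a unique Weyl connection $D$. If $m=2r+1$ then $\F=\F_{D,q}$ for a unique pair
$(D,q)$.
\end{prop}

\begin{proof}
Start with any Weyl connection $D$. For sections $X,Y$ of $\F$, the vector
$D_X(\dif\pi Y)-D_Y(\dif\pi X)=\dif\pi[X,Y]$ belongs to $E$. Hence
\begin{equation}\label{e:sym}
\sigma_X(Y,U)=\sigma_Y(X,U).
\end{equation}
If $X$ is vertical this gives $\sigma_X=0$. By comparing ranks,
$\F\cap\V^{\CC}=\V^{0,1}$. So, for $X\in\F$, the form $\sigma_X$ depends only on
$\dif\pi(X)$, and $\F$ is of the form \eqref{e:FB}. By \eqref{e:sym}, $B$ is
symmetric in its first two arguments.

We claim that $B$ is holomorphic on the fibres. Trivialize $Q$ by a local conformal
frame, and let $z^a$ be local holomorphic coordinates on $Q_{m,r}$. Let $Y,Z$ and $U$
be local holomorphic sections of $E$ and $F$, respectively, over $Q_{m,r}$. Through
the trivialization, $Y$ defines a vector field $Y^0$ on $Q$ with no component along
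$Q_{m,r}$. There is a unique section $A$ of $\V^{1,0}$ with $Y^0+A\in\F$. Then
\[
\partial A/\partial\bar z^a=[\partial/\partial\bar z^a,\,Y^0+A]\in\F\cap\V^{1,0}=0.
\]
Hence $B(Y,Z,U)=c(D_{Y^0+A}Z,U)$ is holomorphic in $z$, as claimed.

Lemma \ref{lem:sections} now gives $\theta$ and $q$. They are smooth, as they depend
linearly on $B$. The change \eqref{e:change} subtracts $c(X,Y)\theta(U)$ from $B$, so
exactly one Weyl connection has $\theta=0$.
\end{proof}

\section{The integrability conditions}\label{s:int}

Let $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ and $R(X,Y,Z,U)=c(R(X,Y)Z,U)$. Recall the
decomposition
\begin{equation}\label{e:R}
\begin{split}
R(X,Y,Z,U)={}&W(X,Y,Z,U)-\rho(X,U)c(Y,Z)+\rho(Y,U)c(X,Z)\\
&+\rho(X,Z)c(Y,U)-\rho(Y,Z)c(X,U)+\Omega(X,Y)c(Z,U).
\end{split}
\end{equation}
Here $W$ is the Weyl tensor of $c$, and $\rho$ is a bilinear form with
$\Omega(X,Y)=\rho(X,Y)-\rho(Y,X)$.

An \emph{isotropic pair} is a basis $(X,Y)$ of a two-dimensional isotropic space. A
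$2$-form vanishing on all isotropic pairs is zero. So is an algebraic Weyl tensor
with $W(X,Y,X,Y)=0$ on all isotropic pairs. Indeed, in both cases the condition
defines a proper submodule of an irreducible ${\rm O}(m,\CC)$-module. If $m\geq5$,
the isotropic pairs in $\CC^m$ form a connected complex manifold.

For real $D$, the next result is \cite[Theorem 5.4]{Pan}. We include a proof because
we need complex connections.

\begin{prop}[cf.\ \cite{Pan}]\label{prop:cc}
The distribution $\F_D$ is integrable if and only if $D$ is, locally, the Levi-Civita
connection of a complex representative of constant curvature.
\end{prop}

\begin{proof}
A vector $X$ belongs to $\F_D$ if and only if $\dif\pi(X)\in E$ and $D_X$ maps the
sections of $E$ into $E$. As $D$ is torsion-free, $\F_D$ is therefore integrable if
and only if
\begin{equation}\label{e:inv}
R(X,Y,Z,U)=0\qquad(X,Y,Z\in E,\ U\in F).
\end{equation}
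This holds for constant curvature.

Conversely, assume \eqref{e:inv} and let $(X,U)$ be an isotropic pair. Take
$p=\CC U$ if $r=1$, and any $p$ containing $X$ and $U$ if $r\geq2$. Then
$W(X,U,X,U)=R(X,U,X,U)=0$, so $W=0$. Now \eqref{e:inv} reads
$\rho(X,U)c(Y,Z)=\rho(Y,U)c(X,Z)$. Choose $Z\in p^\perp\setminus p$ orthogonal to $X$
(for $r=1$, take $Z=X$), and $Y\in p^\perp$ with $c(Y,Z)\neq0$. We get
$\rho(X,U)=0$. It follows that the skew part of $\rho$ vanishes and that its
symmetric part is a multiple of $c$. Hence $D$ is closed, and Schur's lemma completes
the proof.
\end{proof}

For the rest of this section $m=2r+1$, so $r\geq2$. The following is the key step.

\begin{prop}\label{prop:key}
Suppose that $\F_{D,q}$ is integrable. Then:

{\rm(i)} $\dif^D\nu=-2q$, as forms along $\F_{D,q}$.

{\rm(ii)} For every isotropic pair $(X,Y)$,
\begin{equation}\label{e:Wq}
W(X,Y,X,Y)=-3\,q(X,Y)^2,\qquad (D_Xq)(X,Y)=0.
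\end{equation}

{\rm(iii)} $\dif^Dq=0$ and $D$ is closed.
\end{prop}

\begin{proof}
(i) Define $J$ by $c(JX,Y)=q(X,Y)$, and put $S(X,Y)=\nu(X)JY+\nu(Y)JX$ for
$X,Y\in E$. By the definition of $\F=\F_{D,q}$, the formula
\[
\widetilde D_XY=D_XY-S(X,Y)
\]
defines a partial connection on $E$ along $\F$. It is torsion-free because $S$ is
symmetric. Differentiating $c(Y,Y)=-\nu(Y)^2$ along $X\in\F$ gives
\[
-\nu(\widetilde D_XY)\nu(Y)+\nu(Y)q(X,Y)=-\nu(Y)D_X(\nu(Y)).
\]
Therefore
\begin{equation}\label{e:Dnu}
D_X(\nu(Y))-\nu(\widetilde D_XY)=-q(X,Y),
\end{equation}
and (i) follows by skew-symmetrization.

(ii) Put $(D_XS)(Y,Z)=D_X(S(Y,Z))-S(\widetilde D_XY,Z)-S(Y,\widetilde D_XZ)$. For
sections $X,Y$ of $\F$, the bracket $[X,Y]$ is again in $\F$. Substituting
$D=\widetilde D+S$ in the definition of $R$ then gives the Codazzi equation
\[
R(X,Y)Z\equiv(D_XS)(Y,Z)-(D_YS)(X,Z)\pmod E\qquad(Z\in E).
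\]
Suppose that $\dif\pi(Y)$ and $Z$ belong to $F$. Then $\nu(Y)=\nu(Z)=0$ and
$S(Y,Z)=0$, so \eqref{e:Dnu} gives
\begin{align*}
(D_XS)(Y,Z)&=-q(X,Y)JZ-q(X,Z)JY,\\
(D_YS)(X,Z)&=-q(Y,X)JZ-q(Y,Z)JX+\nu(X)(D_YJ)Z.
\end{align*}
Define
\[
R_q(X,Y,Z,U)=2q(X,Y)q(Z,U)+q(X,Z)q(Y,U)-q(Y,Z)q(X,U).
\]
This is an algebraic curvature tensor, and $R_q-3\,q\otimes q$ is a $4$-form. With
$T=R+R_q$, we have shown that
\begin{equation}\label{e:T}
T(X,Y,Z,U)=-\nu(X)(D_Yq)(Z,U)\qquad(X\in E;\ Y,Z,U\in F).
\end{equation}
Every isotropic pair lies in some $p\in Q$, as $r\geq2$. Hence $T(X,Y,X,Y)=0$ on
isotropic pairs, which is the first identity of \eqref{e:Wq}.

Consequently, the Weyl component of $R_q$ is $-W$. By \eqref{e:R}, $T$ is then a sum
of terms, each having as a factor $c$ evaluated on two of the four arguments. As
$Dc=0$, the same holds for the covariant derivatives of $T$. Thus:
\begin{equation}\label{e:orth}
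T\text{ and every }D_AT\text{ vanish on four pairwise orthogonal arguments.}
\end{equation}
In particular, the left side of \eqref{e:T} is zero. Taking $\nu(X)\neq0$ gives the
second identity of \eqref{e:Wq}.

(iii) Let $H=\dif^Dq$. Fix an isotropic pair $(X,Y)$ and a vector $Z$ orthogonal to
both $X$ and $Y$. Then $(Z,0)$ is tangent at $(X,Y)$ to the manifold of isotropic
pairs. Differentiating $(D_Xq)(X,Y)=0$ in this direction, and doing the same with $X$
and $Y$ interchanged, we get
\[
(D_Zq)(X,Y)=(D_Xq)(Y,Z)=(D_Yq)(Z,X)=\tfrac13H(Z,X,Y).
\]
The second Bianchi identity for $R$, together with \eqref{e:orth}, gives
\[
(D_ZR_q)(X,Y,X,Y)+(D_XR_q)(Y,Z,X,Y)+(D_YR_q)(Z,X,X,Y)=0.
\]
Each term has a repeated argument, so we may replace $R_q$ by $3\,q\otimes q$. Since
$(D_Xq)(X,Y)=(D_Yq)(X,Y)=0$, we obtain
\[
0=H(Z,X,Y)\,q(X,Y)+q(X,Y)\,(D_Zq)(X,Y)=\tfrac43H(Z,X,Y)\,q(X,Y).
\]
At a given $x\in M$ the triples $(X,Y,Z)$ form a connected complex manifold, so one
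of the two factors vanishes identically. As $\Lambda^2V^*$ and $\Lambda^3V^*$ are
irreducible ${\rm O}(m,\CC)$-modules, $H_x=0$ or $q_x=0$. Thus $H=0$ where $q\neq0$.
Also, $H=0$ on the interior of the zero set of $q$. By continuity, $H=0$ on $M$.

Finally, applying $\dif^D$ along $\F$ to (i) gives $\Omega\wedge\nu=-2H=0$ on $E$.
Evaluating on $X,Y\in F$ and $Z\in E\setminus F$, we see that $\Omega$ vanishes on
isotropic pairs. Hence $\Omega=0$.
\end{proof}

We have imposed no reality condition on $\F$. When $q\neq0$, one holds automatically.

\begin{prop}\label{prop:real}
Suppose that $\F_{D,q}$ is integrable and that $q$ is not identically zero. Then $q$
and $W$ are nonzero on a dense open set, and the only pairs satisfying \eqref{e:Wq}
are $(D,\pm q)$. In particular, $D$ is real, and $q$ is either real or purely
imaginary.
\end{prop}

\begin{proof}
If $\omega$ is a $2$-form with values in $(L^{\CC})^w$ and $D'$ is given by
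\eqref{e:change}, then, on isotropic pairs,
\begin{equation}\label{e:weight}
(D'_X\omega)(X,Y)-(D_X\omega)(X,Y)=(w-3)\,\theta(X)\,\omega(X,Y).
\end{equation}
Let $u$ be an $L^{\CC}$-valued $2$-form with $(D_Xu)(X,Y)=0$ on isotropic pairs. We
claim that if $u$ vanishes on a nonempty open set, then $u=0$.

As $D$ is closed, $L^{\CC}$ has a nowhere zero parallel section $\ell$ near any
point. Put $\omega=\ell^2u$, and let $\nabla$ be the Levi-Civita connection of a real
representative. By \eqref{e:weight} with $w=3$, we have $(\nabla_X\omega)(X,Y)=0$ on
isotropic pairs. Now $\Lambda^1\otimes\Lambda^2$ is the sum of $\Lambda^1$,
$\Lambda^3$ and a third irreducible module, and this condition says that the third
component of $\nabla\omega$ vanishes. In other words, the real and imaginary parts of
$\omega$ are conformal Killing forms. On a connected manifold, such a form is
determined by a finite jet at one point \cite{Sem}. The claim follows.

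Taking $u=q$, we see that $M_0=\{q\neq0\}$ is dense. By \eqref{e:Wq}, $W\neq0$ on
$M_0$. Suppose that $(D',q')$ satisfies \eqref{e:Wq}. Then $q'(X,Y)^2=q(X,Y)^2$ on
the connected manifold of isotropic pairs at each point. So $q'=\pm q$ on $M_0$, with
a locally constant sign. By \eqref{e:weight} with $w=1$, we get
$\theta(X)q(X,Y)=0$ on $M_0$. Hence $\theta=0$ and $D'=D$. The claim, applied to
$q'\mp q$, shows that the sign is constant.

For the last assertion, note that $(\overline D,\overline q)$ satisfies \eqref{e:Wq},
because $W$ is real.
\end{proof}

\section{Quotients by conformal vector fields}\label{s:quot}

\begin{exm}[cf.\ \cite{JonTod}]\label{exm:quot}
Let $m=2r+1$ and let $N$ be a conformal manifold of dimension $m+1$, either
Riemannian ($\ep=1$) or Lorentzian ($\ep=-1$). Let $K$ be a real conformal vector
field on $N$ which is nowhere zero if $\ep=1$, and timelike if $\ep=-1$. Suppose that
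its orbits are the fibres of a surjective submersion $\varphi:N\to M$.

Let $h$ be the representative with $h(K,K)=\ep$; then $K$ is a Killing field of $h$.
Choose a square root $\kappa$ of $\ep$, and put $\xi=K/\kappa$ and
$\eta=h(\xi,\cdot)$. Then
\[
h=\varphi^*g+\eta^2,\qquad \dif\eta=-2\varphi^*q,
\]
for a Riemannian metric $g$ and a $2$-form $q$ on $M$. Let $\nabla$ be the
Levi-Civita connection of $g$, and trivialize $L$ by $g$. We call
$(M,[g],\F_{\nabla,q})$ a \emph{quotient of $N$ by $K$}. The other choice of $\kappa$
changes the sign of $q$. Note that $q=0$ if and only if $K^\perp$ is integrable.
\end{exm}

\begin{prop}\label{prop:quot}
In Example \ref{exm:quot}, $\F_{\nabla,q}$ is integrable if and only if $N$ is
conformally flat.
\end{prop}

\begin{proof}
The map $(\dif\varphi,\eta)$ is an isometry from $T^{\CC}N$ onto
$\varphi^*(T^{\CC}M\oplus\CC)$. Sending $p$ to the graph $\Pi$ of $\nu_p$ therefore
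identifies $Q_N=\varphi^*Q$ with the bundle of maximal isotropic spaces of one family
on $N$. Let $\pi_N:Q_N\to N$ and $\Phi:Q_N\to Q$ be the projections. The kernel of
$\dif\Phi$ is spanned by the natural lift $\widetilde K$ of $K$.

Let $\F_N$ consist of those $X\in T^{\CC}Q_N$ for which $\dif\pi_N(X)\in\Pi$ and
$\nabla^h_X$ maps the sections of the bundle $\Pi$ into $\Pi$. This is the usual
twistor distribution. It is conformally invariant by \eqref{e:change}, and it is
integrable if and only if $N$ is conformally flat (cf.\ \cite{OBrRaw}). Indeed, as in
\eqref{e:inv}, integrability means that the curvature tensor of $h$ vanishes on every
$\Pi$. As $r+1\geq3$, each isotropic pair lies in some $\Pi$, so this is equivalent
to the vanishing of the Weyl tensor.

Next, for vector fields $X,Y$ on $N$, we have
\begin{equation}\label{e:ONeill}
\nabla_X(\dif\varphi Y)-\dif\varphi(\nabla^h_XY)
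=\eta(X)\,J\dif\varphi Y+\eta(Y)\,J\dif\varphi X,
\end{equation}
where $g(J\cdot,\cdot)=q$. Indeed, both sides are symmetric tensors that vanish on
two vectors orthogonal to $\xi$. They agree for $Y=\xi$ because
$h(\nabla^h_X\xi,\cdot)=\frac12\dif\eta(X,\cdot)$.

Let $\tG=(\dif\Phi)^{-1}(\F_{\nabla,q})$; it is integrable if and only if
$\F_{\nabla,q}$ is. Since $\dif\varphi(\Pi)=p^\perp$ and $\eta=\nu\circ\dif\varphi$
on $\Pi$, equation \eqref{e:ONeill} gives $\F_N\subseteq\tG$. The $1$-form $\eta-\nu$
along $\tG$ vanishes on $\F_N$, but not on $\widetilde K$. By comparing ranks,
\[
\tG=\F_N\oplus\CC\widetilde K,\qquad \F_N=\ker\bigl((\eta-\nu)|_{\tG}\bigr).
\]
If $\F_N$ is integrable then so is $\tG$, because the flow of $\widetilde K$
preserves $\F_N$. Conversely, if $\tG$ is integrable then $\eta-\nu$ is closed along
$\tG$, by Proposition \ref{prop:key}(i). Hence its kernel $\F_N$ is integrable.
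\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $(M,c)$ be a connected conformal manifold of dimension $m\geq4$, let
$1\leq r<\frac12m$, and let $\F$ be a tautological distribution on $Q_{M,r}$. Then
$\F$ is integrable if and only if one of the following holds:

{\rm(a)} $\F=\F_D$, where $D$ is, locally, the Levi-Civita connection of a complex
representative of $c$ of constant curvature.

{\rm(b)} $m=2r+1$ and $(M,c,\F)$ is, locally, a quotient of a conformally flat
Riemannian or Lorentzian manifold by a conformal vector field $K$, with $K^\perp$
nonintegrable.

In case {\rm(a)}, $c$ is flat. In case {\rm(b)}, the Weyl tensor of $c$ is nonzero on
a dense open set, and $\F$ is induced by no Weyl connection.
\end{thm}

\begin{proof}
Both (a) and (b) imply integrability, by Propositions \ref{prop:cc} and
\ref{prop:quot}.

Conversely, let $\F$ be integrable. If $m=2r+1$ we may assume $M$ oriented, by
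passing to a double cover. By Propositions \ref{prop:normal} and \ref{prop:cc},
either (a) holds, or $m=2r+1$ and $\F=\F_{D,q}$ with $q$ not identically zero.

In the latter case, apply Propositions \ref{prop:key} and \ref{prop:real}. On a
contractible open set $O$, the connection $D$ is the Levi-Civita connection of a real
representative $g$. Moreover, $q=\kappa\,\omega$, where $\omega$ is a real closed
$2$-form and $\kappa^2=\ep\in\{1,-1\}$. Choose a real $1$-form $a$ with
$\dif a=-2\omega$, and put
\begin{equation}\label{e:KK}
N=O\times\R,\qquad h=g+\ep(\dif t+a)^2,\qquad K=\partial/\partial t.
\end{equation}
Then $\eta=\kappa(\dif t+a)$ and $\dif\eta=-2q$, so $(O,c,\F)$ is a quotient of $N$
by $K$. By Proposition \ref{prop:quot}, $N$ is conformally flat. As $q\neq0$ on a
dense set, $K^\perp$ is nonintegrable.

The last assertions follow from Proposition \ref{prop:real} and from the uniqueness
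in Proposition \ref{prop:normal}.
\end{proof}

From Proposition \ref{prop:real} and the two choices of $\kappa$ we also obtain the
following.

\begin{cor}
Suppose that $M$ is oriented and that $c$ is not flat. If $m\geq2r+2$ then $Q_{M,r}$
has no integrable tautological distribution. If $m=2r+1$ it has either none or
exactly two.
\end{cor}

\begin{rem}
1) Theorem 5.4 of \cite{Pan} is the case of Theorem \ref{thm:main} in which $\F$ is
assumed to be $\F_D$, with $D$ real. The bound $m\geq4$ cannot be lowered, as every
three-dimensional Einstein--Weyl space gives an integrable example.

2) Once \eqref{e:KK} is known, \eqref{e:Wq} forms part of the equations for the
conformal flatness of $h$ written down in \cite{GruJac}.
\end{rem}

\section{The compact simply-connected case}\label{s:compact}

Let $g_0$ be the round metric of $S^m\subseteq\R^{m+1}$.

\begin{exm}\label{exm:spheres}
Let $m=2r+1$ and $\ep=\pm1$. Let $\zeta\neq0$ be a Killing field of $(S^m,g_0)$,
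with $|\zeta|<1$ everywhere if $\ep=-1$. The manifold
$(S^m\times\R,\,g_0+\ep\,\dif s^2)$ is conformally flat, and each orbit of
$K=\partial/\partial s+\zeta$ meets $\{s=0\}$ once. The quotient is $S^m$ with the
conformal class of
\[
g_0-\frac{\zeta^\flat\otimes\zeta^\flat}{\ep+|\zeta|^2}\,.
\]
As $K^\flat\wedge\dif K^\flat=(\ep\,\dif s+\zeta^\flat)\wedge\dif\zeta^\flat\neq0$,
we are in case (b) of Theorem \ref{thm:main}.

If $\zeta$ is $\lambda$ times a unit Hopf field, this metric is $g_0$ multiplied by
$(1+\ep\lambda^2)^{-1}$ along the Hopf circles. So every nonround Berger sphere of
dimension at least five occurs, and both signatures are needed in Theorem
\ref{thm:main}.
\end{exm}

\begin{thm}\label{thm:compact}
Let $M$ be compact and simply-connected, and let $\F$ be a tautological distribution
on $Q_{M,r}$. Then $\F$ is integrable if and only if $(M,c,\F)$ is isomorphic to one
of the following:

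{\rm(a)} $(S^m,[g_0],\F_D)$, where $D$ is the Levi-Civita connection of $f^{-2}g_0$,
and $f:\R^{m+1}\to\CC$ is an affine function with no zeros on $S^m$;

{\rm(b)} one of the quotients of Example \ref{exm:spheres}.
\end{thm}

\begin{proof}
The metric $f^{-2}g_0$ has constant curvature if and only if the trace-free Hessian
of $f$ vanishes, that is, if and only if $f$ is the restriction of an affine
function. So all the listed structures are integrable. In case (a) of Theorem
\ref{thm:main}, $(M,c)$ is compact, simply-connected and flat, hence the round
conformal sphere \cite{Kui}. As $L^{\CC}$ has a global nowhere zero parallel section,
we obtain (a).

Assume case (b). Then $g$, $\omega$ and $\ep$ in \eqref{e:KK} are globally defined.
Let $\Sigma=S^{m+1}$ if $\ep=1$, and $\Sigma=(S^m\times\R,\,g_0-\dif s^2)$ if
$\ep=-1$. Let $G$ be the conformal group of $\Sigma$ and $\mathfrak g$ its Lie
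algebra. By Liouville's theorem, any conformal diffeomorphism between connected open
subsets of $\Sigma$ is the restriction of a unique element of $G$.

We first glue the manifolds \eqref{e:KK}. Take a good cover $\{O_i\}$ of $M$, forms
$a_i$ with $\dif a_i=-2\omega$, and functions $f_{ij}=-f_{ji}$ with
$\dif f_{ij}=a_i-a_j$. The maps $\tau_{ij}(x,t)=(x,t+f_{ij}(x))$ are isometries
between the corresponding metrics. Choose developing maps
$\delta_i:O_i\times\R\to\Sigma$. Then $\delta_j\tau_{ij}=\gamma_{ij}\delta_i$ with
$\gamma_{ij}\in G$, and $\delta_i$ sends $\partial/\partial t$ to some
$K_i\in\mathfrak g\setminus\{0\}$.

The $K_i$ are all conjugate, so we may assume that they equal a single $K$. Then the
$\gamma_{ij}$ belong to the centralizer $G_K$ of $K$, and
\[
\gamma_{ki}\gamma_{jk}\gamma_{ij}=\exp(c_{ijk}K),\qquad
c_{ijk}=f_{ij}+f_{jk}+f_{ki}\in\R.
\]
So $(\gamma_{ij})$ is a cocycle with values in $G_K/\exp(\R K)$, regarded as a
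discrete group. It is a coboundary, since $M$ is simply-connected. After composing
the $\delta_i$ with elements of $G_K$ and adding constants to the $f_{ij}$, we have
$\gamma_{ij}=1$. The $c_{ijk}$ then lie in the discrete group
$\Lambda=\{t\in\R:\exp(tK)=1\}$. Therefore the $O_i\times\R/\Lambda$ glue to a
principal $\R/\Lambda$-bundle $N\to M$, and the $\delta_i$ glue to an equivariant
conformal local diffeomorphism $\delta:N\to\Sigma$.

If $\Lambda\neq0$ then $N$ is compact and $\delta$ is onto. This forces
$\Sigma=S^{m+1}$, with $K$ nowhere zero, which is impossible because $m+1$ is even.
So $\Lambda=0$.

It now suffices to arrange that $\delta$ takes values in
$(S^m\times\R,\,g_0+\ep\,\dif s^2)$, with $K$ a constant multiple of a field
$\partial/\partial s+\zeta$, where $\zeta$ is Killing and $|\zeta|<1$ if $\ep=-1$.
Indeed, $\delta$ then induces a local diffeomorphism $M\to S^m$ of the quotients.
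This is a diffeomorphism as $M$ is compact, and $\zeta\neq0$ as $q\neq0$.

Let $\ep=1$. The field $K$ has a zero, and $\delta$ avoids its zeros. Sending one to
infinity, we have $K=v+\lambda x+Ax$ on $\R^{m+1}$, with $A$ skew. If $\lambda=0$
then, after a translation, $Av=0$. The squared distance to $\R v$ is then
$K$-invariant and has no local maximum. This is impossible, since its pull back by
the open map $\delta$ descends to the compact manifold $M$. Thus $\lambda\neq0$, and
after a translation $v=0$. On $\R^{m+1}\setminus\{0\}=S^m\times\R$, with $s=\log|x|$,
the field $K$ has the required form.

Let $\ep=-1$. Up to sign, $s\circ\delta$ is a time function on $N$. So $N$ is stably
causal and, in particular, distinguishing. By a theorem of Javaloyes and S\'anchez
\cite[Theorem 1.2]{JavSan}, a distinguishing spacetime with a complete timelike
conformal vector field contains a spacelike hypersurface met exactly once by each
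orbit. Let $M'\cong M$ be such a hypersurface of $N$. The composition
$M'\to\Sigma\to S^m$ is a local diffeomorphism, hence a diffeomorphism. Thus
$\delta(M')$ is a graph over $S^m$, and every inextendible null geodesic of $\Sigma$
meets it.

The inner product of $K$ with the velocity of a null geodesic is constant. It is
nonzero, because $K$ is timelike along $\delta(M')$. Hence $K$ is orthogonal to no
nonzero real null vector, so $K$ is timelike on all of $\Sigma$.

Let $C\subseteq\mathfrak g\cong\so(m+1,2)$ be the cone of everywhere timelike fields
with the time orientation of $K$. It is open, since the elements of $\mathfrak g$ are
periodic in $s$. The set $C\cap(K-C)$ is open and contains $K/2$. It is bounded,
because the values of its elements at each point are bounded. As it is invariant
under ${\rm Ad}\exp(\R K)$, this group is relatively compact. So $K$ is conjugate to
an element of the maximal compact subalgebra
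$\R\,\partial/\partial s\oplus\so(m+1)$. Being timelike, that element has the
required form.
\end{proof}

\section{The twistor spaces}\label{s:germs}

We end in the complex-analytic category. Here a tautological distribution is a
holomorphic subbundle of $TQ$ that $\dif\pi$ maps isomorphically onto $E$.
Propositions \ref{prop:normal}, \ref{prop:cc}, \ref{prop:key} and \ref{prop:quot}
hold locally with the same proofs: one omits $\V^{0,1}$ and takes $\ep=1$.

We use Kodaira's theorem \cite{Kod} in the following form. If $Y\subseteq Z$ is a
compact complex submanifold whose normal bundle $\mathcal N$ satisfies
$H^1(Y,\mathcal N)=0$, then $Y=Y_o$ belongs to a holomorphic family
$\{Y_x\}_{x\in M}$ for which the natural maps $T_xM\to H^0(Y_x,\mathcal N_x)$ are
isomorphisms. This family is complete: near $Y$, any holomorphic family containing
$Y$ is induced from it by a unique holomorphic map.

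We also use leaf spaces. Let $Y$ be a compact submanifold whose tangent spaces meet
those of a holomorphic foliation only in zero. Near $Y$, the foliation is given by a
submersion $\psi$ onto a complex manifold, with $\psi|_Y$ an embedding. (Take a smooth
transversal containing $Y$, with its induced complex structure, and project onto it
along the leaves.) Two such submersions differ, near each point of $Y$, by a unique
germ of biholomorphism, and these germs glue. So the germ of the \emph{leaf space}
along $Y$ is well defined.

\begin{exm}\label{exm:ZAb}
Let $m=2r+1$, and write $\CC^{m+1}=\CC^m\oplus\CC\xi$ orthogonally, with
$\langle\xi,\xi\rangle=1$. For $A\in\so(m,\CC)$ and $b\in\CC^{m+1}$, consider the
conformal vector field
\begin{equation}\label{e:KAb}
K=\xi+Ax+K_b,\qquad K_b=2\langle b,x\rangle x-\langle x,x\rangle b.
\end{equation}
It induces a vector field on the manifold of affine isotropic $(r+1)$-planes of one
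family in $\CC^{m+1}$. The planes through the origin form a copy of $Q_{m,r}$. The
induced field is nowhere tangent to this copy, since $\xi$ is not isotropic. We
denote by $Z_{A,b}$ the germ, along $Q_{m,r}$, of its space of orbits.
\end{exm}

\begin{thm}\label{thm:germs}
Let $m\geq4$ and $1\leq r<\frac12m$. Up to isomorphism, the germs $(Z,Y)$ of complex
manifolds along a submanifold $Y\cong Q_{m,r}$ with normal bundle $F^*$ are the
following.

{\rm(i)} If $m\geq2r+2$ there are exactly two: the total space of $F^*$ along its
zero section, and $Q_{m+1,r}$ along $Q_{m,r}$.

{\rm(ii)} If $m=2r+1$ they are the germs $Z_{A,b}$. Moreover, $Z_{A,b}\cong Z_{A',b'}$
if and only if
\[
(A',b')=(\mu\,\gamma A\gamma^{-1},\ \mu^2\gamma b)
\]
for some $\mu\in\CC^*$ and $\gamma\in{\rm SO}(m,\CC)$, where $\gamma$ fixes $\xi$.
\end{thm}

\begin{proof}
We first reduce the problem to tautological distributions. By \eqref{e:BW}, Kodaira's
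theorem gives a family $\{Y_x\}_{x\in M}$ with $\dim M=m$. For $x$ near $o$, the
bundle $\mathcal N_x$ is generated by its sections, so its dual fibres define a map
$Y_x\to{\rm Gr}_r(T_x^*M)$. For $x=o$ this is the standard embedding of $Q_{m,r}$.
After shrinking $M$ and trivializing $T^*M$, we thus have a family of deformations of
$Q_{m,r}$ in ${\rm Gr}_r(\CC^m)$.

The normal bundle of $Q_{m,r}$ in ${\rm Gr}_r(\CC^m)$ is $S^2F^*$. By \eqref{e:BW}
and Kodaira's theorem, its complete family consists of the isotropic Grassmannians of
the forms $\langle\cdot,\cdot\rangle+\beta$, for small $\beta\in S^2_0V^*$. Hence $M$
has a unique holomorphic conformal structure $c$ for which the above maps identify
$\bigsqcup_xY_x$ with $Q_{M,r}$.

The natural map $\psi:Q_{M,r}\to Z$ is a submersion. At the point $p$ corresponding
to $y\in Y_x$, its kernel projects isomorphically onto the space of sections of
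$\mathcal N_x$ that vanish at $y$, and this space is $p^\perp$. Thus
$\F=\ker\dif\psi$ is tautological and integrable, and $(Z,Y)$ is its leaf space along
$\pi^{-1}(o)$.

Conversely, start with an integrable tautological $\F$ over a germ $(M,o,c)$. In its
leaf space, $\pi^{-1}(o)$ has normal bundle $T_oM/E\cong F^*$. By \eqref{e:BW}, the
nearby fibres of $\pi$ give the complete family. So the isomorphism classes of germs
$(Z,Y)$ correspond bijectively to those of germs $(M,o,c,\F)$.

If $m\geq2r+2$ then, by Propositions \ref{prop:normal} and \ref{prop:cc}, such a germ
amounts to a germ of holomorphic metric of constant curvature, up to a constant
factor. There are two classes, those of $\CC^m$ and of the complex unit sphere. Their
twistor spaces are $F^*$ and $Q_{m+1,r}$ \cite[\S5]{Pan}. This proves (i).

Let $m=2r+1$, so that $\F=\F_{D,q}$. By Propositions \ref{prop:key} and
\ref{prop:quot}, the holomorphic version of \eqref{e:KK} gives a germ $N$ of flat
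conformal manifold, a family of maximal isotropic spaces on it, and a nonisotropic
conformal field $K$, with quotient $(M,c,\F)$. Two choices are involved.

The first is a $D$-parallel representative $g$, together with a form $\nu$ such that
$\nu^2=-g|_E$. Any other choice is $(\mu^2g,\mu\nu)$, with $\mu\in\CC^*$. It replaces
$q$ by $\mu q$, and is compensated by multiplying $a$ and $t$ by $\mu$. The second is
the form $a$. Changing it is compensated by adding to $t$ a function on $M$.

So $N$, its family of isotropic spaces and the line $\CC K$ are determined up to
isomorphism. If $(M,c,\F)$ was given as a quotient, Example \ref{exm:quot} and the
uniqueness of $(D,q)$ show that we recover the given data. By the proof of Proposition
\ref{prop:quot}, $Z$ is the leaf space of $\F_N\oplus\CC\widetilde K$. That is, $Z$
is the space of orbits of $K$ in the twistor space of $N$.

By Liouville's theorem, it remains to classify the conformal fields $K$ on
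$\CC^{m+1}$ with $K(0)$ nonisotropic, up to scalars and up to the group generated by
$\CC^*\cdot{\rm SO}(m+1,\CC)$ and the maps $\exp K_v$, $v\in\CC^{m+1}$. We may assume
that $K(0)=\xi$. Conjugation by $\exp K_v$ changes the linear part of $K$ by plus or
minus
\[
[\xi,K_v]=2\bigl(\langle v,\xi\rangle x+\langle v,x\rangle\xi-\langle\xi,x\rangle v\bigr).
\]
The map $v\mapsto[\xi,K_v]$ is an isomorphism onto a complement of $\so(m,\CC)$ in
$\mathfrak{co}(m+1,\CC)$. Hence exactly one $v$ brings $K$ to the form \eqref{e:KAb}.

The remaining transformations are therefore the linear ones that preserve $\CC\xi$.
As $-1\in{\rm SO}(m+1,\CC)$, they form the group $\CC^*\times{\rm SO}(m,\CC)$. After
$K$ is rescaled so that $K(0)=\xi$, this group acts on $(A,b)$ as stated in (ii).
\end{proof}

\end{document}
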